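# A short proof of the Fathizadeh–Gabriel theorem on conformally twisted spectral triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fathizadeh and Gabriel associated a conformally perturbed Hodge–de Rham operator with an ergodic action of an $n$-dimensional compact Lie group on a unital $C^*$-algebra. They proved that it defines an $n^+$-summable spectral triple on the algebra and a twisted one on the opposite algebra, and that its index is a conformally invariant Euler characteristic. We derive these results from one averaging operator and one algebraic identity. The proof uses no Peter–Weyl decomposition, multiplicity bound, Weyl law or continuation in the conformal parameter. It also shows that the Euler characteristic is zero whenever $n\ge1$.

## 1. The theorem

Let $G$ be a compact Lie group of dimension $n\ge1$, not necessarily connected, with Haar probability measure $dg$. Let $\alpha$ be a strongly continuous action of $G$ on a unital $C^*$-algebra $A$. Assume that it is *ergodic*: its fixed points are the scalars. Then

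$$\int_G\alpha_g(a)\,dg=\tau(a)1 \tag{1}$$

defines a faithful state $\tau$, the unique invariant one. It is a trace, by a theorem of Høegh-Krohn, Landstad and Størmer [HLS]. This fact is part of the setup in [FG]; we reprove it in the appendix.

Write $\|a\|=\tau(a^*a)^{1/2}$, and write $\|a\|_A$ for the $C^*$-norm. Let $H_0$ be the completion of $A$ in $\|\cdot\|$. The action extends to a strongly continuous unitary representation on $H_0$. Left and right multiplication, $L_a$ and $R_a$, give commuting $*$-representations of $A$ and $A^{\rm op}$.

Let $A^1$ and $A^\infty$ be the dense $*$-subalgebras of elements whose orbit maps are $C^1$ and $C^\infty$. The algebra $A^1$ is a Banach algebra in the $C^1$-norm, so it is closed under exponentials.

Fix any inner product on $\mathfrak g^*$, with orthonormal basis $\omega_1,\dots,\omega_n$. The dual basis of $\mathfrak g$ acts by $*$-derivations $\partial_j:A^1\to A$, which are skew-symmetric in $H_0$. Let $\Lambda$ be the complexified exterior algebra of $\mathfrak g^*$, and put

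$$\varepsilon_j=\omega_j\wedge(\cdot),\qquad H=H_0\otimes\Lambda,\qquad H_k=H_0\otimes\Lambda^k,\qquad \mathcal C=A^1\otimes\Lambda .$$

Operators on either tensor factor are also regarded as operators on $H$. The grading $\gamma$ equals $(-1)^k$ on $H_k$.

The Chevalley–Eilenberg differential [CE] and its formal adjoint are given on $\mathcal C$ by

$$d=\sum_j\varepsilon_j\partial_j+d_{\mathfrak g},\qquad d^\dagger=-\sum_j\varepsilon_j^*\partial_j+d_{\mathfrak g}^* .$$

Here $d_{\mathfrak g}\in\operatorname{End}\Lambda$ is the differential with trivial coefficients, and $d^2=0$ on $A^\infty\otimes\Lambda$.

Fix $h=h^*\in A^1$ and $u\in\mathbb R$. Let $K$ act on $H_k$ as right multiplication by $e^{(n/2-k)uh}$. It is bounded, selfadjoint and invertible, and $K\mathcal C=\mathcal C$. On $\mathcal C$ define

$$d_u=KdK^{-1},\qquad d_u^\dagger=K^{-1}d^\dagger K,\qquad D_u=d_u+d_u^\dagger .$$

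The first two operators are formal adjoints of each other. Hence they are closable and $D_u$ is symmetric. Put

$$Z_u=\ker\overline{d_u},\qquad E_u^+=\overline{d_u\mathcal C},\qquad E_u^-=\overline{d_u^\dagger\mathcal C}.$$

Finally, let $\beta(a)=e^{uh}ae^{-uh}$. This algebra automorphism preserves $A^1$ and satisfies $\beta(a^*)=\beta^{-1}(a)^*$.

**Theorem.**

1. *$D_u$ is essentially selfadjoint on $\mathcal C$. Its closure, still written $D_u$, has a domain $W$ independent of $h$ and $u$.*
2. *$(1+D_u^2)^{-1/2}$ is compact, and its eigenvalues in decreasing order satisfy $\mu_m=O(m^{-1/n})$. In particular, it belongs to $\mathcal L^{n^+}$.*
3. *For $a\in A^1$, the operators $L_a$, $R_a$ and $\gamma$ preserve $W$. The operators $[D_u,L_a]$ and $D_uR_a-R_{\beta(a)}D_u$ are bounded, and $\gamma D_u=-D_u\gamma$.*

*Thus $(A,H,D_u)$ is an even $n^+$-summable spectral triple, and $(A^{\rm op},H,D_u)$ is an even $n^+$-summable $\beta$-twisted spectral triple. Moreover:*

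4. *There are orthogonal decompositions, compatible with degree,*
$$H=E_u^-\oplus\ker D_u\oplus E_u^+,\qquad Z_u=\ker D_u\oplus E_u^+ .$$
*The reduced cohomology $\mathrm H^k_u=(Z_u\cap H_k)/(E_u^+\cap H_k)$ is therefore isomorphic to the kernel of $\Delta_k=D_u^2|_{H_k}$.*
5. *The dimension of $\mathrm H^k_u$ is finite and independent of $h$ and $u$. If $D_u^+$ is the restriction of $D_u$ to even forms, with values in odd forms, then*
$$\chi:=\sum_k(-1)^k\dim \mathrm H_u^k=\operatorname{Index}D_u^+=0 .$$

Parts 1–3 contain the main theorem of Fathizadeh and Gabriel [FG, Theorem 4.1], which is stated for $u\in[0,1]$. Parts 4–5 contain their Hodge decomposition and their Chern–Gauss–Bonnet statement [FG, Theorems 3.11 and 5.1].

*Convention.* When computing adjoints, [FG] uses the symmetric generators $\pm i\partial_j$. This replaces $d$ by $\pm id$, which amounts to conjugating by the unitary equal to $(\pm i)^k$ on $H_k$. That unitary commutes with $K$, $\gamma$, $L_a$ and $R_a$, so the statements are equivalent.

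## 2. Previous work and what is new

The theorem generalizes a construction of Connes and Tretkoff on the noncommutative two-torus [CT] and is surveyed in [FK]. The only proof I know in the literature is the original one, which has five steps.

- **(i)** Selfadjointness at $u=0$ comes from the Peter–Weyl decomposition.
- **(ii)** It is propagated in $u$ by repeated use of the Kato–Rellich theorem, with uniform relative bounds on six error terms.
- **(iii)** Summability at $u=0$ follows Gabriel and Grensing [GG]. The multiplicity bound of [HLS] embeds $H$ in $L^2(G)\otimes\Lambda$, where the eigenvalue asymptotics of an elliptic operator on $G$ apply.
- **(iv)** A second continuation argument propagates summability.
- **(v)** The two kinds of commutator are expanded term by term.

Existing general theory can shorten the perturbation steps. Hilbert complexes [BL] give selfadjointness of $\bar d+\bar d^{\,*}$ and a weak Hodge decomposition, although the core must still be identified. Deformations $D\mapsto SDS$ are treated by Connes–Moscovici [CM] and Ponge–Wang [PW], and [PW] puts the two-torus operator in this form. For summability, these approaches need the unperturbed estimate as an input, so step (iii) remains.

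The present proof replaces all five steps by two observations.

- **Averaging over a ball of radius $r$ in $G$ has squared Hilbert–Schmidt norm $O(r^{-n})$.** This follows from (1) by expanding one square. The averaging operator then gives both selfadjointness and the eigenvalue bound.
- **Modulo bounded operators, $D_u=S^2Q=SQS$.** Here $S=R_{e^{-uh/2}}$, and $Q$ does not depend on $h$. This handles every $u$ at once and reduces each commutator to one line.

The deepest operator-theoretic input is the spectral theorem. No result of [FG], [GG] or [HLS] is assumed. The independence of the domain and the value $\chi=0$, which are not among the stated results of [FG], are by-products.

The novelty lies in the proof as a whole; its individual devices are familiar. The smoothing argument is Friedrichs' [F]. Approximation by averaging was used for ergodic actions by Rieffel [R]. The square we expand gives Bessel's inequality in the Hilbert module $L^2(G)\otimes A$. The gradient estimate in Lemma 2 is the usual Bochner computation; see [L] for related graph estimates.

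## 3. Three lemmas

Below, $C$ denotes constants independent of $r$ and of the vectors involved. We write $\|\nabla\xi\|^2=\sum_j\|\partial_j\xi\|^2$.

**Lemma 1 (averaging).** *There are selfadjoint contractions $J_r$ on $H_0$, for $0<r\le1$, such that:*

- **(a)** *$J_rH_0\subset A^\infty$, $J_r$ commutes with each $\partial_j$ on $A^1$, and $J_r\to1$ strongly as $r\to0$;*
- **(b)** *$\|a-J_ra\|\le Cr\|\nabla a\|$ for $a\in A^1$;*
- **(c)** *$\|J_r\|_{\rm HS}^2\le Cr^{-n}$.*

*Proof.* For real $f\in C(G)$, put $\alpha_f=\int f(g)\alpha_g\,dg$. Let $a_1,\dots,a_N\in A$ be orthonormal in $H_0$, and set

$$b_i=\alpha_f(a_i),\qquad F(g)=f(g)1-\sum_i\alpha_g(a_i)b_i^* .$$

By (1), $\int\alpha_g(a_i^*a_j)\,dg=\delta_{ij}1$. Expanding $F^*F$ therefore gives

$$0\le\int_GF(g)^*F(g)\,dg=\|f\|_{L^2}^2\,1-\sum_ib_ib_i^* . \tag{2}$$

The case $N=1$ yields

$$\|\alpha_f(a)\|_A\le\|f\|_{L^2}\|a\|\qquad(a\in A). \tag{3}$$

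Choose an auxiliary $\operatorname{Ad}$-invariant Euclidean norm on $\mathfrak g$, scaled so that $\exp$ is a chart on $\{|X|<2\}$. Let $\rho\ge0$ be a nonzero smooth radial function supported in the unit ball. Define $f_r(\exp X)=\kappa_r\rho(X/r)$ in this chart and $f_r=0$ elsewhere, with $\kappa_r$ chosen so that $\int f_r=1$. Haar and Lebesgue measure are comparable on the unit ball, so

$$\|f_r\|_{L^2}^2\le\sup f_r\le Cr^{-n}.$$

Put $J_r=\alpha_{f_r}$.

(a) The function $f_r$ is invariant under inversion and conjugation. Hence $J_r$ is a selfadjoint contraction commuting with every $\alpha_g$, and so with $\partial_j$. The supports of the $f_r$ shrink to the identity, so $J_r\to1$ strongly.

For $\xi\in H_0$, inequality (3) shows that $f\mapsto\alpha_f\xi$ is a bounded linear map $C(G,\mathbb R)\to A$. Consequently $\alpha_gJ_r\xi=\alpha_{f_r(g^{-1}\,\cdot\,)}\xi$ is a smooth $A$-valued function of $g$.

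(b) Integrating along $t\mapsto\exp tX$ gives $\|a-\alpha_{\exp X}(a)\|\le C|X|\,\|\nabla a\|$. Average this against $f_r$.

(c) Apply $\tau$ to (2). Since $\tau$ is a trace, we get $\sum_i\|J_ra_i\|^2\le Cr^{-n}$. By Gram–Schmidt, every finite orthonormal family in $H_0$ is a limit of orthonormal families in $A$. This proves (c). ∎

Only part (c) used the trace property. Since $\Lambda$ is finite-dimensional, the lemma also holds for forms, with different constants.

Put $c_j=\varepsilon_j-\varepsilon_j^*$. Then $c_j^*=-c_j$ and $c_ic_j+c_jc_i=-2\delta_{ij}$. Consider the symmetric operator

$$Q=\sum_jc_j\partial_j\quad\text{on }\mathcal C,$$

and let $W$ be the domain of its closure.

**Lemma 2.** *$Q$ is essentially selfadjoint, and*

$$\|\xi-J_r\xi\|\le Cr\big(\|\overline Q\xi\|+\|\xi\|\big)\qquad(\xi\in W). \tag{4}$$

*Proof.* Let $\xi\in\operatorname{Dom}Q^*$. Then $J_r\xi$ is smooth. For $\eta\in\mathcal C$,

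$$\langle QJ_r\xi,\eta\rangle=\langle\xi,J_rQ\eta\rangle=\langle\xi,QJ_r\eta\rangle=\langle J_rQ^*\xi,\eta\rangle .$$

Thus $J_r\xi\to\xi$ and $QJ_r\xi=J_rQ^*\xi\to Q^*\xi$. It follows that $Q^*=\overline Q$ and that the smooth forms are a core.

On smooth forms,

$$Q^2=-\sum_j\partial_j^2+\sum_{i<j}c_ic_j[\partial_i,\partial_j].$$

Each bracket is a linear combination of the $\partial_l$. Pairing with $\xi$ gives $\|\nabla\xi\|^2\le\|Q\xi\|^2+C\|\xi\|\|\nabla\xi\|$, and hence $\|\nabla\xi\|\le\|Q\xi\|+C\|\xi\|$. Lemma 1(b) now gives (4) for smooth forms, and so on all of $W$. ∎

For operators $\mathcal C\to H$, write $T\equiv T'$ if $T-T'$ is bounded. Put $S=R_{e^{-uh/2}}$. This operator is bounded, selfadjoint and invertible, and $S\mathcal C=\mathcal C$.

**Lemma 3.** *$D_u\equiv S^2Q\equiv SQS$.*

*Proof.* For $a\in A^1$, the Leibniz rule says

$$[\partial_j,L_a]=L_{\partial_ja},\qquad[\partial_j,R_a]=R_{\partial_ja}. \tag{5}$$

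So $\partial_j$ commutes with $S$ and $K^{\pm1}$ modulo bounded operators.

On $H_k$ we have $K=S^{2k-n}$. Since $\varepsilon_j$ raises degree by one, $K\varepsilon_jK^{-1}=S^2\varepsilon_j$. Taking adjoints gives $K^{-1}\varepsilon_j^*K=S^2\varepsilon_j^*$. As $d_{\mathfrak g}$ is bounded,

$$D_u\equiv\sum_j\big(K\varepsilon_jK^{-1}-K^{-1}\varepsilon_j^*K\big)\partial_j=S^2Q\equiv SQS. \qquad ∎$$

## 4. Proof of the theorem

**1. Selfadjointness.** Since $S$ is bounded, selfadjoint and invertible, and $S\mathcal C=\mathcal C$, Lemma 2 gives

$$(SQS)^*=SQ^*S=S\overline QS=\overline{SQS}.$$

By Lemma 3, $D_u$ differs from $SQS$ by a bounded symmetric operator, so it is essentially selfadjoint too. Since $D_u\equiv S^2Q$, the graph norms of $D_u$ and $Q$ are equivalent on $\mathcal C$. Their closures therefore have the same domain $W$.

**2. Summability.** For $\lambda\ge1$, let $V_\lambda$ be the spectral subspace of $(1+D_u^2)^{1/2}$ for $[1,\lambda]$. By (4) and the equivalence of graph norms, there is $C_1\ge1$, independent of $\lambda$, with

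$$\|\xi-J_r\xi\|\le C_1r\lambda\|\xi\|\qquad(\xi\in V_\lambda).$$

Take $r=1/(2C_1\lambda)$. Then $\|J_r\xi\|\ge\frac12\|\xi\|$ on $V_\lambda$. Squaring and summing over an orthonormal basis gives

$$\dim V_\lambda\le4\|J_r\|_{\rm HS}^2\le C\lambda^n .$$

Hence $(1+D_u^2)^{-1/2}$ is compact. Taking $\lambda=1/\mu_m$ gives $m\le C\mu_m^{-n}$, that is, $\mu_m=O(m^{-1/n})$. The sum $\mu_1+\dots+\mu_m$ is therefore $O(m^{1-1/n})$ if $n>1$ and $O(\log m)$ if $n=1$. This is the definition of $\mathcal L^{n^+}$.

**3. Commutators.** We have $S^2L_a=L_aS^2$ and $S^2R_a=R_{\beta(a)}S^2$. For $a\in A^1$, Lemma 3 and (5) give

$$D_uL_a\equiv S^2L_aQ\equiv L_aD_u,\qquad D_uR_a\equiv S^2R_aQ\equiv R_{\beta(a)}D_u .$$

Also $D_u\gamma=-\gamma D_u$ on $\mathcal C$. These relations show that $L_a$, $R_a$ and $\gamma$ map $\mathcal C$ to itself continuously in the graph norm. So they preserve $W$, and the relations extend to $W$. Since $\gamma$ commutes with $L_a$ and $R_a$, both triples are even.

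This completes the proof of [FG, Theorem 4.1].

**4. Hodge decomposition.** The closed subspaces $Z_u$ and $E_u^\pm$ are graded, because $d_u$ and $d_u^\dagger$ are homogeneous. From the definitions,

$$Z_u=KZ_0,\qquad E_u^+=KE_0^+,\qquad Z_u\perp E_u^- . \tag{6}$$

For $\xi\in\mathcal C$ we have $d\xi=\lim_{r\to0}dJ_r\xi\in Z_0$, since $d^2=0$ on smooth forms. By (6), $E_u^+\subset Z_u$ and $E_u^+\perp E_u^-$. In particular,

$$\|D_u\xi\|^2=\|d_u\xi\|^2+\|d_u^\dagger\xi\|^2\qquad(\xi\in\mathcal C).$$

Let $\xi\in\ker D_u$, and choose $\xi_m\in\mathcal C$ with $\xi_m\to\xi$ and $D_u\xi_m\to0$. Then $d_u\xi_m\to0$, so $\xi\in Z_u$ and $\xi\perp E_u^-$. Also $d_u^\dagger\xi_m\to0$, so $\xi\perp E_u^+$.

Conversely, a vector orthogonal to both $E_u^+$ and $E_u^-$ is orthogonal to $D_u\mathcal C$. It lies in $\ker D_u$ by part 1. This proves the decomposition of $H$ and shows that $\ker D_u$ is graded.

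The decomposition of $Z_u$ follows, because $Z_u$ contains $\ker D_u\oplus E_u^+$ and is orthogonal to $E_u^-$. Finally, $\ker D_u^2=\ker D_u$ by selfadjointness, so $\mathrm H_u^k\cong\ker\Delta_k$.

**5. The Euler characteristic.** By (6), $K$ induces isomorphisms $\mathrm H_0^k\cong\mathrm H_u^k$. By parts 2 and 4, these spaces are finite-dimensional and $\chi=\operatorname{Index}D_u^+$.

To compute $\chi$, take $u=0$. The operator $J_r$ commutes with $D_0$ on $\mathcal C$, and hence on $W$. So it preserves $\ker D_0=V_1$, and it is injective there for $r=1/(2C_1)$. Thus $\ker D_0\subset V\otimes\Lambda$, where $V\subset H_0$ is a finite sum of eigenspaces of $J_r$ with nonzero eigenvalues.

By Lemma 1, $V$ is finite-dimensional, lies in $A^\infty$ and is invariant under every $\partial_j$. Therefore $D_0$ restricts to an odd selfadjoint matrix on $V\otimes\Lambda$ with the same kernel. Rank–nullity gives, as in the classical case of finite-dimensional coefficients,

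$$\chi=\dim V\cdot\sum_{k=0}^n(-1)^k\binom nk=0. \qquad ∎$$

## Appendix. The invariant state is a trace

The idea of playing high powers against polynomial growth comes from [HLS]. We implement it with random products in place of representations. We use only (1), (3) and Lemma 1(b), none of which relied on the trace property.

Since $(J_rx)^*=J_r(x^*)$, inequality (3) gives

$$\|J_rx\|\le\|J_r(x^*)\|_A\le Cr^{-n/2}\|x^*\|.$$

Combining this with Lemma 1(b), we get

$$\|x\|^2\le Cr^{-n}\|x^*\|^2+Cr^2\|\nabla x\|^2\qquad(x\in A^1,\ 0<r\le1). \tag{7}$$

Let $g_1,\dots,g_m$ be independent Haar-distributed elements of $G$. Applying (1) to $g_1$, then to $g_2$, and so on, gives

$$\mathbb E\,\|\alpha_{g_1}(a_1)\cdots\alpha_{g_m}(a_m)\|^2=\|a_1\|^2\cdots\|a_m\|^2\qquad(a_i\in A). \tag{8}$$

Fix $a\in A^1$ with $\|a\|=1$, and put $x=\alpha_{g_1}(a)\cdots\alpha_{g_m}(a)$. By (8),

$$\mathbb E\|x\|^2=1,\qquad\mathbb E\|x^*\|^2=\|a^*\|^{2m}.$$

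We have $\partial_j\alpha_g(a)=\sum_lt_{jl}(g)\alpha_g(\partial_la)$, where the $t_{jl}(g)$ are matrix entries of $\operatorname{Ad}_{g^{-1}}$ and so are bounded on $G$. By the Leibniz rule, $\partial_jx$ is a sum of $nm$ terms. Each is a bounded scalar times a product as in (8), with one factor $a$ replaced by some $\partial_la$. Cauchy–Schwarz and (8) give $\mathbb E\|\nabla x\|^2\le C_am^2$, with $C_a$ independent of $m$.

Take expectations in (7) with $r=\delta/m$, where $0<\delta\le1$ is chosen so that $CC_a\delta^2\le\frac12$. Then

$$\tfrac12\le C\delta^{-n}m^n\|a^*\|^{2m}\qquad\text{for all }m\ge1 .$$

Hence $\|a^*\|\ge1=\|a\|$. By scaling, exchanging $a$ and $a^*$, and density, $\tau(a^*a)=\tau(aa^*)$ for every $a\in A$. Polarization shows that $\tau$ is a trace. ∎
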